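\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\R{\mathbb{R}}
\def\CC{\mathcal{C}}\def\CH{\mathcal{H}}\def\CJ{\mathcal{J}}\def\CO{\mathcal{O}}
\def\gog{\mathfrak{g}}\def\got{\mathfrak{t}}
\def\ii{\mathrm{i}}\def\ad{\mathrm{ad}\,}\def\sgn{\mathrm{sgn}\,}

\title{On the Singularities of the Volume Function of Horn's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be independent and uniformly distributed on two regular orbits of self-adjoint matrices, or more generally of the isotropy representation of a symmetric space. The law of the spectrum of $A+B$ is encoded by the volume function $\CJ$. Coquereaux, McSwiggen and Zuber showed that the singularities of $\CJ$ are confined to certain hyperplanes. Here (i) for generic orbits we find the singular locus itself and the exact H\"older exponent at each of its points, and for all regular orbits we find the least of these exponents; (ii) we compute the leading singularity across a wall; (iii) we decide when $\CJ$ diverges for real symmetric $n\times n$ matrices. It always does for $n\le3$ and never does for $n\ge5$. For $n=4$ it diverges logarithmically, with a universal coefficient, on an explicit finite set that may be empty. An example for $\mathfrak{so}(5)$ shows that genericity cannot be dropped from the description of the singular locus.
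\end{abstract}

\section{Introduction}

Fix the spectra $\alpha$ and $\beta$ of two self-adjoint $n\times n$ matrices $A$ and $B$. Horn's problem asks which spectra $\gamma$ are possible for $A+B$. The answer is a convex polytope, the same for real, complex and quaternionic matrices \cite{Fu}. If $A$ and $B$ are drawn independently and uniformly from their orbits, then $\gamma$ has a probability density on this polytope. Up to an elementary factor, this density is the \emph{volume function} $\CJ(\alpha,\beta;\gamma)$ of Coquereaux, McSwiggen and Zuber \cite{CMZ}. Unlike the polytope, it depends strongly on the field, which we label by $\theta=\frac12,1,2$.

Proposition 1 of \cite{CMZ}, based on an argument of Vergne, says that $\CJ$ is real-analytic off the hyperplanes
\begin{equation}\label{hyp}
\sum_{k\in K}\gamma_k=\sum_{i\in I}\alpha_i+\sum_{j\in J}\beta_j,\qquad |I|=|J|=|K|.
\end{equation}
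That paper leaves three questions open (Remarks 3 and 4 of its sect.~2.1, and its sect.~2.2). Which points of these hyperplanes are singular? What is the nature of the singularities? Can $\CJ$ diverge for real symmetric matrices when $n>3$? For matrices, our answers are as follows.
\begin{enumerate}
\item For generic $\alpha,\beta$, a simple spectrum $\gamma$ is singular exactly when it is attained by simultaneously block-diagonal $A$ and $B$. The H\"older exponent of $\CJ$ at $\gamma$ is the minimum of
\begin{equation}\label{smat}
\theta\sum_{i<j}n_in_j-(p-1)
\end{equation}
over the block sizes $(n_1,\dots,n_p)$, $p\ge2$, that occur (Proposition \ref{P1}).
\item Across (\ref{hyp}), with $|K|=k$, the singularity is a power $\theta k(n-k)-1$ of the distance, sometimes multiplied by a logarithm. Its coefficient is an explicit multiple of the product of the volume functions of the two blocks (Proposition \ref{P2}).
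\item For real symmetric matrices, divergences occur for $n=4$ and for no larger $n$ (Propositions \ref{P3} and \ref{P4}).
\end{enumerate}

For coadjoint orbits, including $\theta=1$, $\CJ$ is piecewise polynomial and its jumps follow from the classical wall-crossing formulae \cite{GLS,BV}. The novelty of our results lies in the other cases, where there is in general no symplectic structure. The closest earlier work there is that of Coquereaux and Zuber \cite{CZ}, who found logarithmic and inverse square root divergences for $\theta=\frac12$, $n=3$, $\alpha=\beta=(1,0,-1)$. Explicit orbital integrals give the differentiability classes $C^{n-3}$ for $\theta=1$ and $C^{2n-4}$ for $\theta=2$ \cite{Z,CMZ2}. On curved symmetric spaces, the existence and square integrability of the analogous density are treated in \cite{GS,GH}.

We borrow two tools. One is the inductive stationary phase method of Duistermaat, Kolk and Varadarajan \cite{DKV}. The other is the uniform bound on the Dunkl kernel of Chang, Li, Wen and Wu \cite{CLWW}, which extends \cite{Cl,RdJ,La}.

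\subsection{$\CJ$ for a symmetric space}

Let $\gog\oplus V$ be a Cartan decomposition of a real semisimple Lie algebra, and let $G$ be the compact connected group generated by $\ad\gog$. Fix an inner product for which $\gog\perp V$, $\ad\gog$ is skew and $\ad V$ is symmetric. Let $\got\subset V$ be maximal abelian, of dimension $r$, with Weyl group $W$ and \emph{open} dominant chamber $\CC_+$.

We write $\Sigma$ for the list of positive restricted roots, \emph{each repeated according to its multiplicity}, and put
\[ d=|\Sigma|,\qquad D(x)=\prod_{a\in\Sigma}|a(x)|.\]
The orbit $\CO_x$ of a regular $x\in\got$ has dimension $d$ and Riemannian volume $\kappa D(x)$, for a constant $\kappa$. For $\alpha,\beta,\gamma\in\CC_+$, define
\begin{equation}\label{Jdef}
\CJ(\alpha,\beta;\gamma)=\frac1{(2\pi)^{d/2}}\Big(\frac{D(\gamma)}{D(\alpha)D(\beta)}\Big)^{1/2}\int_{\CO_\alpha\times\CO_\beta}\delta(A+B-\gamma)\,dA\,dB,
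\end{equation}
where $dA,dB$ are the Riemannian measures. The probability density of $\gamma$ is then $(2\pi)^{d/2}\kappa^{-1}\big(D(\gamma)/D(\alpha)D(\beta)\big)^{1/2}\CJ$.

This covers both families studied in \cite{CMZ}. In the coadjoint case, $V=\ii\gog$, every multiplicity is 2, and (\ref{Jdef}) is the function defined there. In the self-adjoint case, $V$ consists of traceless matrices with inner product $\mathrm{tr}(AB)$, the roots $x_i-x_j$ have multiplicity $2\theta$, and the two definitions agree up to a constant factor. As in \cite{CMZ}, we take $\alpha$ and $\beta$ regular unless stated otherwise.

\subsection{Critical flats and their exponents}\label{flats}

A \emph{flat} is an intersection $z$ of root hyperplanes in $\got$; this includes $\got$ and $0$. Let $\Sigma_z$ be the roots of $\Sigma$ that vanish on $z$, and $W_z$ the pointwise stabilizer of $z$ in $W$. Let $V_z$ be the centralizer of $z$ in $V$, and $V^z$ its orthogonal complement. Set
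\[ m(z)=|\Sigma\setminus\Sigma_z|=\dim V^z,\qquad s(z)=\tfrac12m(z)-\dim z.\]
We call $z$ \emph{critical at $\gamma$} if $\gamma=A+B$ for some $A\in\CO_\alpha\cap V_z$ and $B\in\CO_\beta\cap V_z$. Every subflat of $z$ is then critical too. We call $\gamma$ \emph{critical} if some nonzero flat is critical at $\gamma$, and in that case we put
\[ s_\gamma=\min\{s(z): z\ne0\text{ critical at }\gamma\}.\]
Let $\ell_\gamma$ be the largest number of members of a chain of flats realizing this minimum. All flats are critical at $\alpha+\beta$, so $s_{\alpha+\beta}$ equals $s_*:=\min_{z\neq0}s(z)$.

The pair $(\alpha,\beta)$ is \emph{generic} if, for each one-dimensional flat $z=\R\omega$, the numbers $\langle u\alpha+v\beta,\omega\rangle$, $(u,v)\in(W_z\backslash W)^2$, are distinct. This excludes finitely many hyperplanes.

For matrices, a flat is a partition of $\{1,\dots,n\}$ into $p$ blocks, $V_z$ consists of the block-diagonal matrices, and $s(z)$ is (\ref{smat}). For given $p$, the least value of (\ref{smat}) is $(p-1)(\theta(n-p/2)-1)$. This is strictly concave in $p$, so it is smallest at $p=2$ or $p=n$:
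\begin{equation}\label{sstar}
s_*=\min\big\{\theta(n-1)-1,\ (n-1)(\theta n/2-1)\big\}.
\end{equation}

\subsection{Organization of the paper}
\begin{itemize}
\item Sect.~\ref{local} determines the local exponents and the behaviour across a wall.
\item Sect.~\ref{global} bounds $\CJ$ up to the boundary of the Weyl chamber.
\item Sect.~\ref{real} treats real symmetric matrices.
\item Sect.~\ref{B2} exhibits critical points for $\mathfrak{so}(5)$ at which $\CJ$ is analytic.
\end{itemize}

\section{The singular locus and the type of the singularities}\label{local}

\subsection{A cross-section}

Let
\[ N=\{(A,B)\in\CO_\alpha\times\CO_\beta: A+B\in\CC_+\},\qquad \Phi(A,B)=A+B.\]
Since $[\gog,\gamma]=\got^\perp$ for regular $\gamma$, the sum map is transverse to $\CC_+$. Thus $N$ is an analytic manifold, and $\Phi:N\to\CC_+$ is proper. Keeping only the $\got^\perp$ part of the delta function in (\ref{Jdef}) defines a positive analytic density on $N$,
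\[ \mu=(2\pi)^{-d/2}\Big(\frac{D(A+B)}{D(\alpha)D(\beta)}\Big)^{1/2}\delta_{\got^\perp}(A+B)\,dA\,dB,\qquad\text{with}\quad \Phi_*\mu=\CJ\,d\gamma.\]

For a flat $z$, the orthogonal complement of $z$ in $V_z$ is a space of the same kind as $V$. It has Cartan subspace $z^\perp\subset\got$, positive roots $\Sigma_z$ and Weyl group $W_z$. We write $\CJ_z$ for its volume function, with all arguments projected to $z^\perp$; in particular $\CJ_\got=1$.

The set $\CO_\alpha\cap V_z$ is the disjoint union of the orbits of the points $u\alpha$, $u\in W_z\backslash W$, under the connected centralizer of $z$. Hence $N_z:=N\cap(V_z\times V_z)$ is a disjoint union of pieces $N_z^{uv}$, with $u,v\in W_z\backslash W$. On $N_z^{uv}$, the $z$-component of $\Phi$ is constant and equal to that of $u\alpha+v\beta$. After a translation along $z$, each piece is an open subset of the cross-section for $\CJ_z(u\alpha,v\beta;\cdot)$. It therefore carries its own density $\mu_z$.

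For $y,Z\in\got$, let $\nu(y,Z)$ be the number of $a\in\Sigma$ with $a(y)a(Z)>0$.

\begin{lemma}\label{L1}
Let $Z\in\got$, let $z$ be the smallest flat containing it, and put $m=m(z)$. The critical set of $\langle\Phi,Z\rangle$ on $N$ is $N_z$. At a point of $N_z^{uv}$ lying over $\gamma$,
\[TN=TN_z\oplus E,\qquad E=\{(U,-U):U\in V^z\},\qquad d\Phi|_E=0.\]
The Hessian $Q$ of $\langle\Phi,Z\rangle$ on $E\cong V^z$ is nondegenerate, with
\begin{equation}\label{index}
q=\nu(u\alpha,Z)+\nu(v\beta,Z)-\nu(\gamma,Z)
\end{equation}
negative eigenvalues, and at this point
\begin{equation}\label{dens}
(2\pi)^{m/2}|\det Q|^{-1/2}\,\mu=\prod_{a\notin\Sigma_z}|a(Z)|^{-1/2}\ \mu_z\otimes dU.
\end{equation}
\end{lemma}

\begin{proof}
By Lagrange multipliers, $(A,B)$ is critical if and only if some $Z+Y$, with $Y\in\got^\perp$, is orthogonal to $[\gog,A]$ and $[\gog,B]$. This says that $Z+Y$ commutes with $A$ and $B$. It then commutes with the regular element $A+B$, which forces $Y=0$. So the critical set is $N_z$. For $A\in V_z$, the space $T_A\CO_\alpha$ is the orthogonal sum of $T_A(\CO_\alpha\cap V_z)$ and $V^z$, and likewise for $B$. This gives the splitting of $TN$.

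For $A\in V_z$, put $T_A=(\ad Z)^{-1}\ad A$, acting on $V^z$. This operator is symmetric and linear in $A$. At our point its eigenvalues are $a(u\alpha)/a(Z)$, $a\notin\Sigma_z$. Write $U\in V^z$ as $[X,A]$ with $X=-(\ad A)^{-1}U$. The second derivative of $\langle e^{t\,\ad X}A,Z\rangle$ at $t=0$ is
\[\langle[X,U],Z\rangle=\langle U,[Z,X]\rangle=-\langle U,T_A^{-1}U\rangle.\]
Since the multiplier $Y$ vanishes, the Hessian on $N$ is the restriction of the Hessian on $\CO_\alpha\times\CO_\beta$. Therefore
\[ Q=-(T_A^{-1}+T_B^{-1})=-T_A^{-1}T_\gamma T_B^{-1},\qquad |\det Q|=\prod_{a\notin\Sigma_z}\Big|\frac{a(\gamma)a(Z)}{a(u\alpha)a(v\beta)}\Big|.\]
The $V^z$ part of $\delta_{\got^\perp}(A+B)\,dA\,dB$ is $\delta(U_1+U_2)\,dU_1\,dU_2=dU$, so (\ref{dens}) follows from the definitions of $\mu$ and $\mu_z$.

Finally, consider the quadratic form $T_A\oplus T_B$. On the diagonal $\{(U,U)\}$ it is the nondegenerate form $T_\gamma$. On the complement $\{(T_A^{-1}U,-T_B^{-1}U)\}$, which is orthogonal to the diagonal for this form, it is $-Q$. Counting positive eigenvalues gives (\ref{index}).
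\end{proof}

\subsection{The exponent at each point}

Let $g$ be a compactly supported measure on $\got$, with $\hat g(x)=\int e^{\ii\langle\gamma,x\rangle}dg(\gamma)$. Given $\psi\in C_c^\infty(\got\setminus0)$, define $g_\lambda$ by $\hat g_\lambda(x)=\psi(x/\lambda)\hat g(x)$. Recall that $g$ lies in the H\"older--Zygmund class $C^s_*$ when $\|g_\lambda\|_\infty=O(\lambda^{-s})$ as $\lambda\to\infty$, for every $\psi$. For non-integer $s>0$ this is the usual H\"older class. The \emph{exponent} of $\CJ$ at $\gamma$ is the supremum of the $s\in\R$ for which $\CJ$ is $C^s_*$ near $\gamma$.

\begin{proposition}\label{P1}
Let $\alpha,\beta,\gamma\in\CC_+$. If $\gamma$ is not critical, then $\CJ(\alpha,\beta;\cdot)$ is real-analytic near $\gamma$. If $\gamma$ is critical, let $g=\varphi\CJ$, where $\varphi\ge0$ is smooth, positive at $\gamma$, and supported sufficiently close to $\gamma$.
\begin{enumerate}
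\item[(i)] For every $\psi$, $\ \|g_\lambda\|_\infty=O\big(\lambda^{-s_\gamma}(\log\lambda)^{\ell_\gamma-1}\big)$.
\item[(ii)] Assume that $(\alpha,\beta)$ is generic, or that all multiplicities are divisible by 4, or that $\gamma=\alpha+\beta$. Then for some $\psi$ and $c>0$, $\ \|g_\lambda\|_\infty\ge c\lambda^{-s_\gamma}$ for all large $\lambda$.
\end{enumerate}
Under any of the assumptions in (ii), the exponent of $\CJ$ at $\gamma$ is therefore exactly $s_\gamma$.
\end{proposition}

\begin{proof}
If $\gamma$ is not critical, Lemma \ref{L1} shows that it is a regular value of the proper analytic map $\Phi$. Then $\Phi_*\mu$ is analytic near $\gamma$, as in \cite{CMZ}. For the rest, put
\[P(x)=\prod_{a\in\Sigma}(1+|a(x)|)^{-1/2}.\]

\paragraph{Step 1: decay of the Fourier transform.}
Let $\Omega\subset N$ be compact and $K\ge0$. We claim that there are $C$ and $L$ such that, for all smooth $f$ supported in $\Omega$ and all $x\in\got$,
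\begin{equation}\label{decay}
\Big|\int_Ne^{\ii\langle\Phi,x\rangle}f\,d\mu\Big|\le C\|f\|_{C^L}\,P(x)\sum_{z:\ N_z\cap\Omega\ne\emptyset}(1+\mathrm{dist}(x,z))^{-K}.
\end{equation}
The sum includes $z=0$, for which $N_0=N$. Following the method of \cite{DKV}, we use induction on $r$. The case $r=0$ is trivial, and so is the range $|x|\le1$. By compactness of the sphere, it suffices to treat $|x|\ge1$ with $x/|x|$ close to a fixed unit vector $\omega$. Let $z_1$ be the smallest flat containing $\omega$.

Choose a compact neighbourhood $\Omega'$ of $\Omega\cap N_{z_1}$ in $N_{z_1}$ that meets only those $N_z$ that meet $\Omega$. Choose a thin tube over $\Omega'$ whose fibres are tangent to $E$. A fixed cutoff splits $f$ into a part supported in the tube and a part supported away from $N_{z_1}$. On the support of the second part the phase has no critical point. Its contribution thus decreases faster than any power of $|x|$, and is absorbed by the term $z=0$.

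Since $d\Phi|_E=0$, the centre of each fibre of the tube is a critical point of the restricted phase, for \emph{every} $x$. For $x/|x|$ near $\omega$ this critical point is nondegenerate and is the only one in the fibre. By the Morse lemma with parameters and stationary phase in the fibres \cite[sect.~7.7]{Ho}, the first part equals
\[|x|^{-m(z_1)/2}\int_{N_{z_1}}e^{\ii\langle\Phi,x\rangle}f_x\,d\mu_{z_1}.\]
Here $f_x$ is supported in $\Omega'$, and each of its $C^j$ norms is bounded, uniformly in $x$, by a multiple of some $C^L$ norm of $f$.

On each piece $N^{uv}_{z_1}$, the $z_1$-component of $x$ contributes only a constant phase. Apply the induction hypothesis to the projection $x'$ of $x$ on $z_1^\perp$. The flats of the smaller system are the $z\cap z_1^\perp$ with $z\supset z_1$, and $\mathrm{dist}(x',z\cap z_1^\perp)=\mathrm{dist}(x,z)$. Moreover $|a(x)|\asymp|x|$ for $a\notin\Sigma_{z_1}$, so $|x|^{-m(z_1)/2}$ supplies the remaining factors of $P(x)$. This proves (\ref{decay}).

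\paragraph{Step 2: proof of (i).}
Take $f=\varphi\circ\Phi$. Since $\Phi$ is proper and $\varphi$ has small support, only flats critical at $\gamma$ occur in (\ref{decay}). If $Z$ is the projection of $x$ on $z$, then $P(x)\le CP(Z)(1+|x-Z|)^{d/2}$. Taking $K$ large and integrating transversally to $z$, we obtain
\[\|g_\lambda\|_\infty\le C\int_{|x|\asymp\lambda}|\hat g(x)|\,dx\le C\sum_{z\ne0\text{ critical}}\ \int_{Z\in z,\ |Z|\asymp\lambda}P(Z)\,dZ+O(\lambda^{-\infty}).\]

A flat of dimension $k$ is a finite union of $W$-images of cones
\[\{x_1\varpi_1+\dots+x_k\varpi_k:\ x_1\ge\dots\ge x_k\ge0\},\]
where $\varpi_1,\dots,\varpi_r$ is the basis dual to the simple roots, taken in some order. Let $z_j$ be the flat spanned by $\varpi_1,\dots,\varpi_j$. On this cone, $1+a(Z)\asymp1+x_j$ for the $m(z_j)-m(z_{j-1})$ roots that vanish on $z_{j-1}$ but not on $z_j$. Use the variables $\eta_j=\log\frac{1+x_j}{1+x_{j+1}}\ge0$, with $x_{k+1}=0$. Then
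\begin{equation}\label{shell}
P(Z)\,dZ\asymp\exp\Big(-\sum_js(z_j)\eta_j\Big)\,d\eta,
\end{equation}
and $|Z|\asymp\lambda$ becomes $\sum\eta_j=\log\lambda+O(1)$. For a critical flat, all the $s(z_j)$ are at least $s_\gamma$, and at most $\ell_\gamma$ of them equal $s_\gamma$. The integral is thus $O(\lambda^{-s_\gamma}(\log\lambda)^{\ell_\gamma-1})$.

\paragraph{Step 3: proof of (ii).}
Choose a critical flat $z\ne0$ with $s(z)=s_\gamma$, and a point $Z_0\in z$ lying in no smaller flat. Put $m=m(z)$. By Lemma \ref{L1} and stationary phase, uniformly for $Z\in z$ near $Z_0$,
\begin{equation}\label{lead}
\hat g(\lambda Z)=\frac{e^{\ii\lambda\langle\gamma,Z\rangle}}{\lambda^{m/2}\prod_{a\notin\Sigma_z}|a(Z)|^{1/2}}\Big(\sum_{u,v}e^{\ii\pi(m-2q)/4}\int_{N_z^{uv}}\varphi\circ\Phi\,d\mu_z+O(\lambda^{-1})\Big).
\end{equation}
The sum runs over the pieces that meet $\Phi^{-1}(\gamma)$. There is at least one such piece, each integral is positive, and for each of them $u\alpha+v\beta-\gamma\perp z$. We check that the sum is nonzero.
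\begin{itemize}
\item Suppose that $(\alpha,\beta)$ is generic. The condition $u\alpha+v\beta-\gamma\perp z$ determines $u^{-1}$ and $v^{-1}$ on every one-dimensional subflat of $z$. These subflats span $z$, so there is only one term.
\item Suppose that the multiplicities are divisible by 4. Then so is $q$, by (\ref{index}), and all terms have the same phase.
\item Suppose that $\gamma=\alpha+\beta$. Since $s$ is $W$-invariant, we may choose $z$ and $Z_0$ with $Z_0$ dominant. Then $\langle u\alpha+v\beta,Z_0\rangle<\langle\gamma,Z_0\rangle$ unless $u,v\in W_z$, so again there is one term.
\end{itemize}
Take $\psi\ge0$ supported near $Z_0$, with $\psi(Z_0)>0$. By Fourier inversion and (\ref{lead}),
\[(2\pi)^{\dim z}\int_{\gamma+z^\perp}g_\lambda=\int_z\psi(Z/\lambda)e^{-\ii\langle\gamma,Z\rangle}\hat g(Z)\,dZ\sim c'\lambda^{-s(z)},\qquad c'\ne0.\]
Now $g_\lambda$ is the convolution of a compactly supported measure with a Schwartz function at scale $1/\lambda$. The left side is therefore at most $C\|g_\lambda\|_\infty+O(\lambda^{-\infty})$ in modulus, and (ii) follows.
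\end{proof}

\noindent{\bf Remarks}\\
1. For generic matrices, the singular locus in $\CC_+$ is thus a union over the triples $(I,J,K)$ of (\ref{hyp}) with $0<|K|<n$. Each triple contributes those $\gamma$ for which both $(\alpha_I,\beta_J,\gamma_K)$ and $(\alpha_{I^c},\beta_{J^c},\gamma_{K^c})$ solve Horn's problem. By \cite{Fu}, this set is independent of $\theta$. For $\theta=2$ the description holds for all regular $\alpha,\beta$.\\
2. For \emph{every} regular pair, the least exponent of $\CJ$ on $\CC_+$ is $s_*$. By (\ref{sstar}) it equals $n-2$ for $\theta=1$ and $2n-3$ for $\theta=2$. For $\theta=\frac12$ it equals $-\frac12,-\frac12,0$ for $n=2,3,4$, and $(n-3)/2$ for $n\ge5$.

\subsection{Crossing a wall}

For $p+q=m\ge1$ and $t_\pm=\max(\pm t,0)$, define
\[
S_{p,q}(t)=\frac1{\Gamma(m/2)}\times
\begin{cases}
(-1)^{q/2}\,t_+^{m/2-1}&q\text{ even},\\
(-1)^{p/2}\,t_-^{m/2-1}&q\text{ odd},\ p\text{ even},\\
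(-1)^{(q+1)/2}\,\pi^{-1}\,t^{m/2-1}\log|t|&p,q\text{ odd},
\end{cases}
\]
where a power of $t_\pm$ is understood to vanish for $\pm t<0$. In all three cases, the Fourier transform of $S_{p,q}$ on $\lambda\ne0$ is
\begin{equation}\label{FS}
|\lambda|^{-m/2}e^{\ii\pi(p-q)\sgn\lambda/4}.
\end{equation}
The hypothesis of the next proposition holds at every critical point outside finitely many affine subspaces of codimension 2.

\begin{proposition}\label{P2}
Let $\alpha,\beta,\gamma_0\in\CC_+$, and suppose that $z=\R\omega$, with $|\omega|=1$, is the only nonzero flat critical at $\gamma_0$. Put $m=m(z)$ and $t=\langle\gamma-\gamma_0,\omega\rangle$. Near $\gamma_0$ there are smooth functions $b$ and $c_{uv}$ such that
\[\CJ(\alpha,\beta;\gamma)=b(\gamma)+\sum_{u,v}c_{uv}(\gamma)\,S_{m-q,q}(t),\qquad c_{uv}\big|_{t=0}=\frac{\CJ_z(u\alpha,v\beta;\gamma)}{\prod_{a\notin\Sigma_z}|a(\omega)|^{1/2}}.\]
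The sum is over $u,v\in W_z\backslash W$ with $\langle u\alpha+v\beta-\gamma_0,\omega\rangle=0$, and $q$ is given by (\ref{index}) with $Z=\omega$.
\end{proposition}

\begin{proof}
Write $\Phi=(y,t)$, with $y\in z^\perp$. By the hypothesis and Lemma \ref{L1}, $y$ is a submersion near $\Phi^{-1}(\gamma_0)$, and $\Phi$ is a submersion there except on $N_z$. The part of $\mu$ away from $N_z$ thus contributes a smooth function.

Since $dy|_E=0$, the restriction of $y$ to $N_z$ is also a submersion. Near a point of $N_z^{uv}$ we may therefore take coordinates $(y,\zeta,U)$ with $N_z=\{U=0\}$ and with the $U$-directions tangent to $E$ along $N_z$. By the Morse lemma with parameters, we may arrange that
\[t=\tfrac12\big(|U_+|^2-|U_-|^2\big),\qquad U=(U_+,U_-)\in\R^{p}\times\R^q,\quad p=m-q.\]

A partition of unity reduces us to pushing forward $\chi(y,\zeta,U)\,dy\,d\zeta\,dU$, with $\chi\in C_c^\infty$. By stationary phase, the Fourier transform in $t$ of this pushforward is (\ref{FS}) times an asymptotic series $\sum_{j\ge0}\chi_j(y)\lambda^{-j}$. The series is the same for $\lambda\to\pm\infty$ and may be differentiated in $y$. Its first term is $\chi_0=(2\pi)^{m/2}\int\chi(y,\zeta,0)\,d\zeta$.

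The transform of $t^jS_{p,q}$ is (\ref{FS}) times a nonzero multiple of $\lambda^{-j}$. Borel's lemma therefore gives a smooth $c(y,t)$, with $c(y,0)=\chi_0(y)$, such that the pushforward minus $c\,S_{p,q}$ is smooth. Summing over the partition of unity and using (\ref{dens}), we find that $c_{uv}|_{t=0}$ is $\prod|a(\omega)|^{-1/2}$ times the density of $y_*\mu_z$. This density is $\CJ_z(u\alpha,v\beta;\cdot)$.
\end{proof}

\noindent{\bf Remark.} For matrices with blocks of sizes $k$ and $n-k$, we have $m=2\theta k(n-k)$, and $\CJ_z$ is the product of the volume functions of the blocks. A logarithm appears exactly when $\theta=\frac12$, $k(n-k)$ is even and $q$ is odd. For $n=3$ this gives, for all regular $\alpha,\beta$, the logarithmic lines found in the example of \cite{CZ}.

\section{Bounds up to the boundary of the chamber}\label{global}

Proposition \ref{P1} gives no control as $\gamma$ approaches the boundary of $\CC_+$. For this we use the orbital integral $\CH(y,\ii x)=\int_Ge^{\ii\langle g\cdot y,x\rangle}dg$, normalized as
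\[\Psi(y,x)=\kappa(2\pi)^{-d/2}\big(D(x)D(y)\big)^{1/2}\,\CH(y,\ii x).\]
Fourier inversion on $V$, in polar coordinates, gives at every non-critical $\gamma\in\CC_+$
\begin{equation}\label{Four}
\CJ(\alpha,\beta;\gamma)=\lim_{\varepsilon\to0}\frac1{(2\pi)^r}\int_{\CC_+}e^{-\varepsilon|x|^2}\,\Psi(\alpha,x)\Psi(\beta,x)\overline{\Psi(\gamma,x)}\,\frac{dx}{D(x)^{1/2}}.
\end{equation}

Let $w_a$ be the reflection in the root $a$. Let $\mathcal E$ be the Dunkl kernel for the operators $\partial_\xi+\frac12\sum_{a\in\Sigma}\frac{a(\xi)}{a(x)}(1-w_a)$. We use the following standard facts \cite{dJ}. The kernel is entire, and $\mathcal E(\cdot,y)$ is the joint eigenfunction with eigenvalues $\langle\xi,y\rangle$ and value 1 at the origin. It satisfies $\mathcal E(x,\ii y)=\mathcal E(y,\ii x)=\mathcal E(wx,\ii wy)$, and $\CH(y,\ii x)=|W|^{-1}\sum_w\mathcal E(x,\ii wy)$.

It follows that $\Psi(y,x)=\sum_{w\in W}F_w(x,y)$, where
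\[F_w(x,y)=\kappa(2\pi)^{-d/2}|W|^{-1}\big(D(x)D(y)\big)^{1/2}\,\mathcal E(x,\ii wy).\]
As in \cite{RdJ}, the eigenvalue equation becomes a first-order system in $x$:
\begin{equation}\label{ode}
\partial_\xi F_w=\ii\langle wy,\xi\rangle F_w+\frac12\sum_{a\in\Sigma}\frac{a(\xi)}{a(x)}F_{w_aw}.
\end{equation}

\begin{lemma}\label{L2}
For all $x,y\in\got$ and $w\in W$, $\ |F_w(x,y)|\le C\prod_{a\in\Sigma}\min\big(1,|x|\,|a(y)|\big)^{1/2}$. The same bound holds with $x$ and $y$ exchanged on the right.
\end{lemma}

This is a rescaled form of the estimate in \cite[Proposition 1.2]{CLWW}. A short proof is included in the appendix.

\begin{proposition}\label{P3}
If $s_*>0$, then $\CJ$ extends continuously to all triples in the closed chamber, and
\[0\le\CJ(\alpha,\beta;\gamma)\le C\min(|\alpha|,|\beta|,|\gamma|)^{d/2-r},\]
where $C$ depends only on $V$. If $s_*\le0$, then for all $\alpha,\beta\in\CC_+$ the function $\CJ(\alpha,\beta;\cdot)$ is continuous on no neighbourhood of $\alpha+\beta$. If $s_*<0$, it is unbounded on every such neighbourhood.
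\end{proposition}

\begin{proof}
By Lemma \ref{L2}, $|\Psi|\le C$ and $D(x)^{-1/2}|\Psi(y,x)|\le C|y|^{d/2}P(|y|x)$. For $y$ in a bounded set, the last bound is at most $CP(x)$. If $s_*>0$, then $P$ is integrable on $\got$ by (\ref{shell}). Applying the second bound to any one factor of (\ref{Four}) gives the inequality, and dominated convergence gives continuity.

The other assertions follow from Proposition \ref{P1}(ii) at $\gamma=\alpha+\beta$. Indeed, $\|g_\lambda\|_\infty$ tends to zero if $g$ is continuous, and stays bounded if $g$ is bounded.
\end{proof}

\section{The real symmetric case}\label{real}

Let $\theta=\frac12$. To permutations $u,v$ with $u\alpha+v\beta\in\CC_+$ we attach a tournament on $\{1,\dots,n\}$. For $i<j$, draw the arc $i\to j$ if both $(u\alpha)_i>(u\alpha)_j$ and $(v\beta)_i>(v\beta)_j$, and draw $j\to i$ otherwise. Call $(u,v)$ \emph{strong} if $u\alpha+v\beta\in\CC_+$ and this tournament is strongly connected.

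\begin{proposition}\label{P4}
Consider real symmetric matrices, with any regular $\alpha,\beta$. For $n\le3$, $\CJ$ is unbounded. For $n\ge5$, it is bounded and continuous on the closed chamber. For $n=4$, uniformly over all non-critical $\gamma\in\CC_+$,
\begin{equation}\label{log}
\CJ(\alpha,\beta;\gamma)=\frac1{2\,\Gamma(3/4)^4}\sum_{(u,v)\ \mathrm{strong}}\log^+\frac1{|\gamma-u\alpha-v\beta|}+O(1).
\end{equation}
In particular, for $n=4$, $\CJ$ is unbounded if and only if a strong pair exists.
\end{proposition}

\begin{proof}
The cases $n\ne4$ follow from (\ref{sstar}) and Proposition \ref{P3}. Let $n=4$, so that $r=3$ and $d=6$. Constants below depend only on $\alpha$ and $\beta$.

Write $x=\tau\omega$ with $|\omega|=1$. Then $D(x)^{-1/2}dx=d\sigma(\omega)\,d\tau/\tau$, where $d\sigma=D(\omega)^{-1/2}d\omega$ on the unit vectors of $\CC_+$. At most three root planes pass through any point of the sphere, so $D^{-1/2}\in L^c(S^2)$ for $c<4/3$. By H\"older's inequality, $\sigma$ has finite mass $M$, and
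\begin{equation}\label{hold}
\sup_{|e|=1}\int\log\frac1{|\langle e,\omega\rangle|}\,d\sigma(\omega)<\infty.
\end{equation}

\paragraph{Step 1: behaviour along a ray.}
Put $G_w(\tau;y)=e^{-\ii\tau\langle wy,\omega\rangle}F_w(\tau\omega,y)$. By (\ref{ode}),
\[G_w'=\frac1{2\tau}\sum_ae^{\ii\tau\langle w_awy-wy,\omega\rangle}G_{w_aw}.\]
By Lemma \ref{L2}, $G_w=O(1)$ and $G'_w=O(1/\tau)$, uniformly in $\omega$ and $y$. For regular $y$, the frequencies on the right are at least $\eta=\min_{a,b\in\Sigma}|a(\omega)b(y)|$ in modulus. An integration by parts shows that $G_w$ has a limit as $\tau\to\infty$, and is within $O(1/\eta\tau)$ of it.

On the other hand, stationary phase on $\CO_y$, with the Hessian computed in the proof of Lemma \ref{L1}, gives
\[\Psi(y,\tau\omega)=\sum_w\ii^{\,3-\nu(wy,\omega)}e^{\ii\tau\langle wy,\omega\rangle}+o(1).\]
For almost every $\omega$ the numbers $\langle wy,\omega\rangle$ are distinct, and we conclude that
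\begin{equation}\label{lim}
G_w(\tau;y)=\ii^{\,3-\nu(wy,\omega)}+O\big(\min(1,1/\eta\tau)\big).
\end{equation}

\paragraph{Step 2: removing the oscillation.}
The product of the three functions $\Psi$ in (\ref{Four}) is a sum over $(u,v,w)\in W^3$ of terms $G(\tau)e^{\ii\tau\langle\xi,\omega\rangle}$, where
\[\xi=u\alpha+v\beta-w\gamma\ne0,\qquad G=G_u(\tau;\alpha)\,G_v(\tau;\beta)\,\overline{G_w(\tau;\gamma)}.\]
Integrate such a term against $d\tau/\tau$, and put $T=\max(1,|\langle\xi,\omega\rangle|^{-1})$. The range $\tau\le1$ contributes $O(1)$ by Lemma \ref{L2}. Any interval beyond $T$ contributes $O(1)$ by integration by parts, because $(G/\tau)'=O(\tau^{-2})$. On $[1,T]$, replacing the exponential by 1 costs $O(1)$.

By (\ref{hold}), these bounds allow us to let $\varepsilon\to0$ in (\ref{Four}) under the $\sigma$-integral. Also by (\ref{hold}), replacing $T$ by $\max(1,1/|\xi|)$ costs $O(1)$ after integration in $\omega$. Hence
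\begin{equation}\label{red}
\CJ=\frac1{(2\pi)^3}\sum_{u,v,w}\int d\sigma(\omega)\int_1^{\max(1,1/|\xi|)}G(\tau)\,\frac{d\tau}\tau+O(1).
\end{equation}

\paragraph{Step 3: the unbounded terms.}
Only terms with $|\xi|$ smaller than a fixed small constant matter. Suppose first that some root $a$ vanishes on $u\alpha+v\beta$. Then $|a(w\gamma)|\le C|\xi|$, so Lemma \ref{L2} gives $|G|\le C(\tau|\xi|)^{1/2}$, and the term is $O(1)$.

Otherwise $u\alpha+v\beta$ is regular. Rename $(u,v)$ as $(wu,wv)$. Then $|\xi|=|\gamma-u\alpha-v\beta|$, the point $u\alpha+v\beta$ lies in $\CC_+$, and $\gamma$ stays away from the boundary of $\CC_+$. Insert (\ref{lim}) in (\ref{red}); its error term contributes $O(1)$ by (\ref{hold}). The main term of $G$ is $\ii^{\,3-q}$, with $q$ given by (\ref{index}) for $Z=w^{-1}\omega$. Checking one root at a time shows that $q$ is the number of arcs $i\to j$ of the tournament with $Z_i>Z_j$. As $w$ varies, the coordinates of $Z$ run through all 24 orderings. The coefficient of $\log(1/|\xi|)$ is therefore
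\[(2\pi)^{-3}M\sum_q n_q\,\ii^{\,3-q},\]
where $n_q$ is the number of orderings that agree with exactly $q$ arcs.

\paragraph{Step 4: the coefficient.}
Reversing an ordering shows that $n_q=n_{6-q}$. Exchanging its first two elements changes the parity of $q$, so $n_1+n_3+n_5=12$. Thus
\[\sum_qn_q\,\ii^{\,3-q}=n_3-2n_5=12-4n_5.\]
Here $n_5$ is the number of arcs whose reversal makes the tournament transitive. A tournament on four vertices that is not strongly connected is either transitive or has a single 3-cycle, and in both cases $n_5=3$. The strongly connected one has two 3-cycles with one arc in common, and $n_5=1$. So the sum is 8 for strong pairs and 0 for the others.

To find $M$, use Mehta's integral \cite{Me}, valid for $c>-\frac14$:
\[\int_\got D(x)^{2c}e^{-|x|^2/2}dx=(2\pi)^{3/2}\prod_{j=1}^4\frac{\Gamma(1+jc)}{\Gamma(1+c)}.\]
Put $c=-\frac14+\epsilon$ and let $\epsilon\to0$. In polar coordinates, the left side is asymptotic to $2M/\epsilon$. The right side is asymptotic to $\pi^3/(\epsilon\,\Gamma(3/4)^4)$. Hence $8M/(2\pi)^3=1/(2\,\Gamma(3/4)^4)$, which proves (\ref{log}).
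\end{proof}

\noindent{\bf Remarks}\\
1. Both behaviours occur on open sets of parameters when $n=4$. Take $\alpha=(4,2,-2,-4)$ and $\beta=(3,2,-2,-3)$. The tournament of
\[(2,4,-4,-2)+(2,-3,3,-2)=(4,1,-1,-4)\]
contains the cycle $1\to4\to3\to2\to1$. So $\CJ$ and the probability density both diverge at $\gamma=(4,1,-1,-4)$. In contrast, if every gap of $\alpha$ exceeds $\beta_1-\beta_4$, then $u=1$ and every tournament is transitive, so $\CJ$ is bounded.\\
2. The logarithm in Proposition \ref{P1}(i) cannot be removed in general. Take $n=5$, and let the four smallest entries of $\alpha$ and $\beta$ be translates of the example above. On the wall $\gamma_1=\alpha_1+\beta_1$, the coefficient of $t_+$ in Proposition \ref{P2} is then unbounded. The second differences of $\CJ$ are thus not uniformly $O(|h|)$, so $\CJ$ is not locally $C^1_*$, although $s_*=1$. For $n\ge6$, only one-dimensional flats have $s(z)=s_*$, and $\CJ$ is locally $C_*^{(n-3)/2}$.

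\section{A cancellation in the case of $B_2$}\label{B2}

One might expect every critical point to be singular, for all regular $\alpha$ and $\beta$. This is false. Consider the coadjoint case for $\mathfrak{so}(5)$. In an orthonormal basis, the positive roots are $e_1$, $e_2$ and $e_1\pm e_2$, each with multiplicity 2.

\begin{proposition}\label{P5}
Let $\alpha=(4,3)$ and $\beta=(5,3)$. Every point of the segment $\gamma_2=1$, $2<\gamma_1<6$ is critical, but $\CJ$ is real-analytic at all but finitely many of them.
\end{proposition}

\begin{proof}
Take $\omega=e_2$, so that $m=6$. Evaluating (\ref{Jdef}) for two spheres in $\R^3$ shows that $\CJ_z$ is the indicator function of the triangle inequalities. Exactly two classes $(u,v)$ satisfy $\langle u\alpha+v\beta,e_2\rangle=1$:
\[
\begin{array}{c|c|c|c|c}
u\alpha&v\beta&q&S_{6-q,q}&\text{support of }\CJ_z\\\hline
(3,4)&(5,-3)&6+2-4=4&+t_+^2/2&2\le\gamma_1\le8\\
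(3,-4)&(3,5)&0+6-4=2&-t_+^2/2&0\le\gamma_1\le6
\end{array}
\]
The segment is therefore critical. Proposition \ref{P2} applies at all but finitely many of its points, and the two leading terms cancel, so $\CJ$ is $C^2$ there. Since $\CJ$ is piecewise polynomial of degree at most 2 \cite[sect.~5.1]{CMZ}, it is given by the same polynomial on both sides.
\end{proof}

For real symmetric matrices and non-generic $(\alpha,\beta)$, we do not know whether a wall can disappear completely in this way. The upper bound in Proposition \ref{P1}, the least exponent $s_*$, and Propositions \ref{P2}--\ref{P4} do not depend on this question.

\section*{Appendix: Proof of Lemma \ref{L2}}

The approach is that of \cite{La,CLWW}: integrate (\ref{ode}) along faces of the chamber, and separate slow from fast oscillations. Put $R=\sum_w|F_w|^2$. This function is symmetric in $x$ and $y$ and $W$-invariant in each. It thus suffices to prove the first bound for $y$ regular and $x=\sum x_i\varpi_i$ with all $x_i>0$.

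Follow the path $x(t)=\sum\min(t,x_i)\varpi_i$, for $0<t\le T=\max x_i\asymp|x|$. It has at most $r$ linear pieces. On each piece, $a(\dot x)$ is a nonnegative integer and $a(x(t))\ge t\,a(\dot x)$. Hence $h_a=a(\dot x)/a(x(t))$ lies in $[0,1/t]$. The vector $(F_w)$ is a nonzero solution of a linear system along the path, so $R>0$. With $\Pi_{a,w}=F_{w_aw}\overline{F_w}/R$, equation (\ref{ode}) gives
\begin{equation}\label{app}
(\log R)'=\sum_{a,w}h_a\,\mathrm{Re}\,\Pi_{a,w},\qquad \Pi_{a,w}'=-\frac{2\ii\,a(wy)\,a(\dot x)}{|a|^2}\,\Pi_{a,w}+O(1/t).
\end{equation}

Group the terms of the sum according to the root $b=\pm w^{-1}a\in\Sigma$. Within one group $w_aw=ww_b$, so $\sum_w|\Pi_{a,w}|\le1$ by Cauchy--Schwarz. Each group thus contributes at most $1/t$ to $(\log R)'$.

Let $t_b=1/|b(y)|$. On a piece where $a(\dot x)\neq0$, the second equation of (\ref{app}) gives
\[h_a\Pi_{a,w}=\frac{\ii|a|^2}{2\,a(wy)}\,\frac{\Pi'_{a,w}+O(1/t)}{a(x(t))}.\]
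Here $|a(wy)|=1/t_b$, $|\Pi_{a,w}|\le1$, and $a(x(t))$ is increasing and at least $t$. By integration by parts, the integral of this expression over the part of the piece with $t\ge t_b$ is $O(1)$. For small $\varepsilon$ we therefore have
\[\log R(T)-\log R(\varepsilon)\le\sum_{b\in\Sigma}\log\frac{\min(T,t_b)}\varepsilon+O(1).\]
Since $\mathcal E(0,\cdot)=1$, we have $R(\varepsilon)\sim C\varepsilon^dD(y)$ as $\varepsilon\to0$. It follows that $R(T)\le C\prod_b\min(T|b(y)|,1)$, which is the required bound. \qed

\end{document}
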